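\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\tikzset{>=stealth,
  vx/.style={circle,draw,inner sep=1pt,minimum size=7mm},
  thn/.style={->,dashed},
  one/.style={->,very thick},
  bun/.style={->,thick,double,double distance=1.5pt}}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\medskip}

\title{Packing dijoins with capacities is NP-complete,\\ even in planar digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of edges of a digraph is a ``dijoin'' if no directed cut is disjoint from it. Edmonds and Giles conjectured that if a set $S$ of edges has at least $k$ members in each directed cut, then $S$ can be partitioned into $k$ dijoins. The case when $S$ contains every edge is Woodall's conjecture. Schrijver disproved the Edmonds--Giles conjecture in 1980, but very few essentially different counterexamples have been found since, and it has remained open whether the counterexamples can be characterized.

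We prove that for every fixed $k\ge 2$ it is NP-complete to decide whether such a set $S$ can be partitioned into $k$ dijoins, even for planar digraphs. So there is no good characterization unless NP equals co-NP.

We also prove that the planar problem is universal. Every set of $k$-colourings of a finite set that is invariant under renaming the colours arises as the set of restrictions, to some specified edges, of the partitions of such a set $S$ into $k$ dijoins.
\end{abstract}

\section{Introduction}

We start with some definitions. Digraphs are finite and may have parallel edges, and $u\to v$ denotes an edge with tail $u$ and head $v$. An {\em outset} of a digraph $G$ is a nonempty proper subset $X$ of $V(G)$ that no edge enters. The set of edges leaving an outset is a {\em directed cut}, and a {\em dijoin} is a set of edges that intersects all the directed cuts. Lucchesi and Younger~\cite{LY} proved that the size of a smallest dijoin equals the maximum number of pairwise disjoint directed cuts. Woodall~\cite{woodall} asked whether the two notions can be exchanged:

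\begin{thm}\label{woodall}
{\bf Woodall's conjecture.} If no directed cut of a digraph has fewer than $k$ edges, then the digraph has $k$ pairwise disjoint dijoins.
\end{thm}

This is open for all $k\ge 3$, although Cornu\'ejols, Liu and Ravi~\cite{CLR} showed that there are $\lfloor k/6\rfloor$ disjoint dijoins.

The Lucchesi--Younger theorem extends to digraphs with capacities on the edges, and Edmonds and Giles~\cite{EG} conjectured the corresponding extension of \ref{woodall}. Since parallel edges are allowed, it is enough to consider capacities zero and one. So let us say a {\em pair} $(G,S)$ consists of a digraph $G$ and a set $S\subseteq E(G)$. The edges in $S$ are {\em thick} and the others are {\em thin}. It is a {\em $k$-pair} if every directed cut contains at least $k$ thick edges, and it is {\em planar} if $G$ is planar. The Edmonds--Giles conjecture asserts that in every $k$-pair $(G,S)$, the set $S$ includes $k$ pairwise disjoint dijoins; or equivalently, that $S$ can be partitioned into $k$ dijoins.

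Schrijver~\cite{schrijver} found a planar $2$-pair for which this fails, and Harvey, Kir\'aly and Lau~\cite{HKL} adapted it to every $k\ge 2$. But counterexamples have seemed to be rare. Younger extended Schrijver's example to an infinite family (see~\cite{williams}), and Cornu\'ejols and Guenin~\cite{CG} found two more examples. Williams~\cite{williams} constructed further families, together with reductions that bring them back to the earlier ones. In the other direction, the conjecture is true for source-sink connected digraphs~\cite{FY,schrijver82}, for series-parallel digraphs~\cite{LW}, and for chordal digraphs~\cite{chordal}.

Chudnovsky, Edwards, Kim, Scott and Seymour~\cite{CEKSS} observed that in the known minimal counterexamples the thick edges form three disjoint paths. They suggested that for $k=2$ a single six-vertex obstruction might be responsible for every failure, and they proposed:

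\begin{thm}\label{connected}
{\bf Conjecture.} If $(G,S)$ is a $k$-pair and the thick edges form a connected spanning subgraph of the underlying graph of $G$, then $S$ can be partitioned into $k$ dijoins.
\end{thm}

They proved two special cases with $k=2$, and Abdi, Dalirrooyfard and Neuwohner~\cite{ADN} settled the case $k=2$ completely.

Behind all this work lies the question of {\em which} $k$-pairs satisfy the Edmonds--Giles conjecture; it is Question 1.1 of Abdi, Cornu\'ejols and Zlatin~\cite{ACZ}. Our first main result is that this question has no good answer, even in the plane.

\begin{thm}\label{hard}
For every fixed $k\ge 2$, it is NP-complete to decide, given a planar $k$-pair $(G,S)$, whether $S$ can be partitioned into $k$ dijoins.
\end{thm}

We can make the minimum number of thick edges in a directed cut exactly $k$, by attaching a new vertex with $k$ parallel thick edges. Thus it is NP-complete to decide whether the Edmonds--Giles min-max equality holds for a planar digraph with $0,1$-valued capacities. Unless NP equals co-NP, the counterexamples do not have short certificates. In particular, no theorem can reduce them all, in polynomially many easily checked steps, to an easily recognized list of obstructions.

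Two more general problems were known to be hard: packing strongly connected spanning subdigraphs~\cite{BY}, and packing common bases of two matroids~\cite{BS,HKK}. These results do not apply to dijoins. As far as we know, the complexity of packing dijoins with capacities was open even with $k$ part of the input and without planarity.

Our second main result says that partitions into dijoins have no structure at all beyond the obvious symmetry. Let $K=\{1,\ldots,k\}$. A {\em colouring} of a pair $(G,S)$ is a map $\phi:S\to K$, and it is {\em good} if each of its $k$ colour classes is a dijoin. A set $R\subseteq K^m$ is {\em invariant} if $(\pi(x_1),\ldots,\pi(x_m))\in R$ for every $(x_1,\ldots,x_m)\in R$ and every permutation $\pi$ of $K$.

\begin{thm}\label{universal}
Let $k\ge 2$ and $m\ge 1$, and let $R\subseteq K^m$ be invariant. Then there is a planar $k$-pair with distinct thick edges $e_1,\ldots,e_m$ such that
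$$R=\{(\phi(e_1),\ldots,\phi(e_m)):\ \phi \text{ is a good colouring}\}.$$
\end{thm}

The existence of Schrijver's counterexample is the case $k=2$ and $R=\emptyset$. Neither theorem decides \ref{woodall} or \ref{connected}, since our pairs have many thin edges and their thick edges form many components.

The difficulty in building large examples is that directed cuts are global. When two pieces are connected in several places, new directed cuts appear that pass through both. In section 2 we deduce the main results from a statement about formulas. In section 3 we give a way to connect pieces so that the new directed cuts are harmless. In section 4 we cut Schrijver's example open and find that it can be used to copy a colour. In section 5 we make two colours cross in the plane, which completes the proof. Section 6 gives two consequences for inductive approaches to \ref{woodall}.

\section{Formulas}

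From now on $k\ge 2$ is fixed. A {\em formula} consists of variables $x_1,\ldots,x_n$, taking values in $K$, and a list of constraints, each of the form
$$x\ne y\qquad\text{or}\qquad x\in\{y,z\},$$
where $x,y,z$ are variables, not necessarily distinct. A {\em solution} is a member of $K^n$ satisfying all the constraints. We will prove:

\begin{thm}\label{formula}
Given a formula with $n$ variables, one can construct in polynomial time a planar $k$-pair with distinct thick edges $e_1,\ldots,e_n$, such that the solutions of the formula are precisely the sequences $(\phi(e_1),\ldots,\phi(e_n))$ with $\phi$ a good colouring.
\end{thm}

Note that the output is a $k$-pair whether or not the formula has a solution. Let us first derive the main results from this.

\bigskip

\noindent{\bf Proof of \ref{hard}, assuming \ref{formula}.}
One can test whether a set of edges is a dijoin by a strong connectivity computation, and whether a pair is a $k$-pair by maximum flow computations. So the problem is in NP.

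By \ref{formula}, it remains to show that it is NP-hard to decide whether a formula has a solution. For $k\ge 3$ this includes graph $k$-colourability. For $k=2$, observe that $x,y,z$ are not all equal if and only if there exists $x'$ with $x'\ne x$ and $x'\in\{y,z\}$. So it includes $2$-colourability of hypergraphs with edges of size at most three. Both problems are NP-complete~\cite{GJ}. This proves \ref{hard}.~\bbox

\noindent{\bf Proof of \ref{universal}, assuming \ref{formula}.}
It suffices to give a formula, with variables $x_1,\ldots,x_m$ and others, such that $R$ is the set of values of $(x_1,\ldots,x_m)$ that extend to solutions. We may use constraints $x\in\{y_1,\ldots,y_m\}$, because with new variables $z_1,\ldots,z_m$ such a constraint can be written as
$$z_1\in\{y_1,y_1\},\qquad z_j\in\{z_{j-1},y_j\}\ \ (2\le j\le m),\qquad x\in\{z_m,z_m\}.$$

Take variables $c_1,\ldots,c_k$, constrained to be pairwise different. For each $t=(t_1,\ldots,t_m)\in K^m\setminus R$, take new variables $y_j,y_j'$ for $1\le j\le m$, with the following constraints:
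\begin{itemize}
\item for each $j$ with $t_j=1$, the constraint $y_j\ne x_j$;
\item for each $j$ with $t_j\ne 1$, the constraints $y_j,y_j'\in\{c_1,c_{t_j}\}$, and $y_j\ne y_j'$, and $y_j'\ne x_j$;
\item the constraint $c_1\in\{y_1,\ldots,y_m\}$.
\end{itemize}
Fix values of $x_1,\ldots,x_m$ and $c_1,\ldots,c_k$. For each $j$, the constraints in the first two bullets can always be satisfied, and they can be satisfied with $y_j=c_1$ if and only if $x_j\ne c_{t_j}$. Hence the constraints for $t$ can be satisfied if and only if $(x_1,\ldots,x_m)\ne (c_{t_1},\ldots,c_{t_m})$. Since $i\mapsto c_i$ is a permutation and $R$ is invariant, the sequences excluded in this way are precisely those in $K^m\setminus R$. This proves \ref{universal}.~\bbox

\section{Gadgets}

If $J\subseteq E(G)$, let $G_J$ be obtained from $G$ by adding an edge $v\to u$ for each edge $u\to v$ in $J$. Then $J$ is a dijoin if and only if $G_J$ is strongly connected. A vertex is {\em tight} if it is a source or a sink and is incident with exactly $k$ thick edges. We will use the following three facts without further comment.
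\begin{itemize}
\item The edges incident with a tight vertex form a directed cut. So in a good colouring, its thick edges have $k$ different colours.
\item Adding or deleting a thin edge that has the same tail and head as a thick edge changes neither the good colourings nor the property of being a $k$-pair.
\item Suppose that $G$ is the union of two subdigraphs $G_1,G_2$ with exactly one common vertex. Then each directed cut of $G_1$ or $G_2$ is a directed cut of $G$, and each directed cut of $G$ includes one of these. So a colouring is good if and only if it is good on both parts, and if both parts are $k$-pairs then so is their union.
\end{itemize}

For $Z\subseteq V(G)$, let $G/Z$ be obtained by identifying the vertices in $Z$ and deleting any loops. The remaining edges keep their names, and are thick or thin as before. A set of edges {\em covers} $W\subseteq V(G)$ if each vertex in $W$ is incident with one of its members. The next lemma allows us to replace a vertex by a set of vertices that behaves as one.

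\begin{thm}\label{identify}
Let $(G,S)$ be a pair, let $Z\subseteq V(G)$ be nonempty, and let $W$ be a set of tight vertices. Suppose that
\begin{itemize}
\item there is a colouring in which every colour class covers $W$; and
\item for every $J\subseteq S$ that covers $W$, some strong component of $G_J$ includes $Z$.
\end{itemize}
Then a colouring is good if and only if all its colour classes cover $W$ and its restriction to $G/Z$ is good. Moreover, if $G/Z$ is a $k$-pair then so is $(G,S)$.
\end{thm}
\Proof
The directed cuts of $G/Z$ are the directed cuts of $G$ that come from outsets including $Z$ or disjoint from $Z$. Let $C$ be any other directed cut of $G$. By the second hypothesis, $C$ intersects every subset of $S$ that covers $W$. So $C$ intersects every colour class of a colouring whose classes cover $W$; and by the first hypothesis, $C$ has at least $k$ thick edges. Finally, every dijoin covers $W$, since the vertices in $W$ are tight. This proves \ref{identify}.~\bbox

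A {\em bundle} is a set of $k-1$ thick edges with the same tail $u$ and the same head $v$, and we denote it by $u\Rightarrow v$. When we draw a digraph, we draw its underlying simple graph. A {\em gadget} consists of a $k$-pair $(G,S)$ drawn in the sphere, a vertex $r$ called the {\em root}, and a sequence of distinct neighbours $u_1,\ldots,u_m$ of $r$ called the {\em terminals} (possibly $m=0$), such that
\begin{itemize}
\item $u_1,\ldots,u_m$ occur in this circular order around $r$, clockwise or anticlockwise;
\item each $u_j$ is tight, and its thick edges are a bundle between $u_j$ and $r$ and one further edge $e_j$, not incident with $r$; and
\item $e_1,\ldots,e_m$ are distinct.
\end{itemize}
We call $e_j$ the {\em port} at $u_j$. The gadget {\em realizes} the relation
$$R=\{(\phi(e_1),\ldots,\phi(e_m)):\ \phi\text{ is a good colouring}\},$$
and the {\em sign} of the $j$th coordinate is $+$ if $u_j$ is a source and $-$ if $u_j$ is a sink. In a good colouring $\phi$, the bundle at $u_j$ has every colour except $\phi(e_j)$.

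Suppose that a relation is realizable with certain signs. Then we may rotate its coordinates, together with their signs. We may change all the signs at once, by reversing every edge. We may {\em forget} a coordinate (that is, project onto the others), by no longer calling the corresponding vertex a terminal. Also, if $R$ and $Q$ are realizable then so is their product $R\times Q$, with the inherited signs. To see this, draw both gadgets with their terminals in clockwise order, and identify their roots, using at each root an angle between the last terminal and the first.

The next operation connects two terminals. The connection separates the root into two vertices, one on each side, and the point is that these two still behave as one.

\begin{thm}\label{join}
Suppose that $R\subseteq K^m$ is realizable, where the first two coordinates have opposite signs. Then
$$\{(x_3,\ldots,x_m):\ (x,x,x_3,\ldots,x_m)\in R\text{ for some }x\in K\}$$
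is realizable with the inherited signs.
\end{thm}
\Proof
Take a gadget $G$ realizing $R$, with the notation above. By reversing all edges if necessary, we may assume that $u_1$ is a source and $u_2$ is a sink. Construct $H$ as follows (see figure~\ref{surgery}).
\begin{itemize}
\item Add a new vertex $r'$. The neighbours of $r$ other than $u_1,u_2$ form two intervals in the circular order, possibly empty. Choose one that contains no terminal, and move all edges between it and $r$ from $r$ to $r'$.
\item Delete any thin edges between $r$ and $\{u_1,u_2\}$. Add new vertices $w,v$. Reattach the bundle $u_1\Rightarrow r$ as $u_1\Rightarrow w$, and the bundle $r\Rightarrow u_2$ as $v\Rightarrow u_2$. Add one thick edge $f=v\to w$.
\item Add thin edges from each of $u_1,v$ to each of $r,r'$, and from each of $r,r'$ to each of $w,u_2$.
\end{itemize}
Then $H$ is planar: we draw the path $u_1,w,v,u_2$ along the old path $u_1,r,u_2$, with $r$ on one side and $r'$ on the other. The vertices $u_3,\ldots,u_m$ are still in order around $r$.

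\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vx] (u1) at (0,0) {$u_1$};
\node[vx] (w) at (1.8,0) {$w$};
\node[vx] (v) at (3.6,0) {$v$};
\node[vx] (u2) at (5.4,0) {$u_2$};
\node[vx] (r) at (2.7,1.7) {$r$};
\node[vx] (s) at (2.7,-1.7) {$r'$};
\draw[bun] (u1)--(w); \draw[one] (v)--(w); \draw[bun] (v)--(u2);
\foreach \x in {r,s}{
 \draw[thn] (u1)--(\x); \draw[thn] (v)--(\x);
 \draw[thn] (\x)--(w); \draw[thn] (\x)--(u2);}
\begin{scope}[xshift=7.6cm]
\node[vx] (uj) at (0,0) {$u_j$};
\node[vx] (wj) at (1.8,0) {$w_j$};
\node[vx] (vj) at (3.6,0) {$v_j$};
\node[vx] (q) at (5.4,0) {$q$};
\node[vx] (ra) at (1.8,1.7) {$r_{j-1}$};
\node[vx] (rb) at (1.8,-1.7) {$r_j$};
\draw[bun] (uj)--(wj); \draw[one] (vj)--(wj); \draw[bun] (vj)--(q);
\foreach \x in {ra,rb}{
 \draw[thn] (uj)--(\x); \draw[thn] (vj)--(\x); \draw[thn] (\x)--(wj);}
\end{scope}
\end{tikzpicture}
\caption{The constructions in \ref{join} (left) and \ref{enclose} (right). Dashed lines are thin edges, heavy lines are single thick edges, and double lines are bundles.}
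\label{surgery}
\end{figure}

Let $Z=\{r,r',w,v\}$ and $W=\{w,v\}$. The vertices $w,v$ are tight. If we give $f$ colour $1$, and give each of the two reattached bundles the colours $2,\ldots,k$, then every colour class covers $W$.

\step{1}{If $J$ is a set of thick edges covering $W$, then some strong component of $H_J$ includes $Z$.}

\noindent For $J$ contains an edge $a\to w$ with $a\in\{u_1,v\}$. So $H_J$ contains the paths $r\to w\to a\to r'$ and $r'\to w\to a\to r$. Also, $J$ contains an edge $v\to b$ with $b\in\{w,u_2\}$, and so $H_J$ contains the cycle $r\to b\to v\to r$. This proves (1).

\medskip

Now $H/Z$ is the same as $G$, except for thin edges parallel to bundles. By \ref{identify}, $H$ is a $k$-pair, and so it is a gadget with root $r$ and terminals $u_3,\ldots,u_m$. Also by \ref{identify}, a colouring $\phi$ of $H$ is good if and only if it restricts to a good colouring of $G$ and all colours appear at both $w$ and $v$. Given the first condition, the second says that $\phi(e_1)=\phi(f)=\phi(e_2)$. This proves \ref{join}.~\bbox

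We call this operation {\em joining} two coordinates. By rotating, we can join any two consecutive coordinates of opposite sign. It follows that:

\begin{thm}\label{glue}
Let $R$ and $Q$ be realizable relations, with coordinates $(x_1,\ldots,x_a,y_1,\ldots,y_b)$ and $(y_b,\ldots,y_1,z_1,\ldots,z_c)$ respectively, where each $y_j$ has opposite signs in $R$ and in $Q$. Then the set of all $(x_1,\ldots,x_a,z_1,\ldots,z_c)$ for which some choice of $y_1,\ldots,y_b$ satisfies both $R$ and $Q$ is realizable with the inherited signs.
\end{thm}
\Proof
In $R\times Q$, join the two copies of $y_b$, then those of $y_{b-1}$, and so on. This proves \ref{glue}.~\bbox

We call this {\em gluing} $R$ and $Q$ along $y_1,\ldots,y_b$.

\section{Copying a colour}

A join uses up both of its ports, and so far we cannot use a colour more than once. In this section we realize the relation $x=y=z$. We need two gadgets, and the first is very simple.

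\begin{thm}\label{rainbow}
The relation ``$x_1,\ldots,x_k$ are all different'' is realizable with all signs $-$.
\end{thm}
\Proof
Let $G$ have vertices $r,s,u_1,\ldots,u_k$, with a thick edge $e_j=s\to u_j$ and a bundle $r\Rightarrow u_j$ for each $j$. Its underlying simple graph is $K_{2,k}$. Since $s$ is tight, the ports have different colours in every good colouring.

Conversely, give the ports different colours, and give each bundle the colours missing from its port. Let $J$ be the colour class containing $e_j$. Then $G_J$ contains the cycle $r\to u_j\to s\to u_h\to r$ for every $h\ne j$, and so it is strongly connected. Thus the colouring is good, and in particular we have a $k$-pair. This proves \ref{rainbow}.~\bbox

The second gadget is shown in figure~\ref{prism}. For $k=2$, if we make the edges $a_1\to r$ and $r\to b_0$ thin and add a thick edge $a_1\to b_0$, we recover Schrijver's example~\cite{schrijver}, and the four outsets used below are his. Replacing some of its edges by bundles is an idea from~\cite{HKL}, although we choose different edges. What is new is that the example, once cut open, forces an equality and an inequality at the same time.

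\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vx] (r) at (90:1.6) {$r$};
\node[vx] (b0) at (90:3.3) {$b_0$};
\foreach \i in {1,...,5}{
 \node[vx] (a\i) at ({90+60*\i}:1.6) {$a_{\i}$};
 \node[vx] (b\i) at ({90+60*\i}:3.3) {$b_{\i}$};
 \draw[thn] (a\i)--(b\i);}
\draw[thn] (a3)--(a2); \draw[thn] (a5)--(a4);
\draw[thn] (b1)--(b0); \draw[thn] (b3)--(b2); \draw[thn] (b5)--(b4);
\draw[one] (a5)--node[right]{$x$}(b4);
\draw[one] (b5)--node[above right]{$y$}(b0);
\draw[one] (a1)--node[right]{$z$}(a2);
\draw[one] (a3)--node[below]{$t$}(b2);
\draw[bun] (a5)--(r); \draw[bun] (a1)--(r); \draw[bun] (r)--(b0);
\draw[bun] (a3)--(a4); \draw[bun] (b1)--(b2); \draw[bun] (b3)--(b4);
\end{tikzpicture}
\caption{The gadget of \ref{tap}. Its terminals are $a_5,b_0,a_1$.}
\label{prism}
\end{figure}

\begin{thm}\label{tap}
The relation $\{(x,y,z):\ x=y\ne z\}$ is realizable with signs $(+,-,+)$.
\end{thm}
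\Proof
Let $G$ have vertices $r,a_1,\ldots,a_5,b_0,\ldots,b_5$, and
\begin{itemize}
\item thin edges $a_j\to b_j$ for $1\le j\le 5$, and $a_3\to a_2$, $a_5\to a_4$, $b_1\to b_0$, $b_3\to b_2$, $b_5\to b_4$;
\item single thick edges $a_5\to b_4$, $b_5\to b_0$, $a_1\to a_2$, $a_3\to b_2$;
\item bundles $a_5\Rightarrow r$, $b_3\Rightarrow b_4$, $r\Rightarrow b_0$, $a_1\Rightarrow r$, $a_3\Rightarrow a_4$, $b_1\Rightarrow b_2$.
\end{itemize}
This is planar. The root is $r$ and the terminals are $a_5,b_0,a_1$. Given a colouring, let $x,y,z,t$ be the colours of the four single thick edges, in the order listed. Thus $x,y,z$ are the colours of the ports.

The vertices $a_5,b_4,b_0,a_1,a_3,b_2$ are tight. So in a good colouring, the six bundles, in the order listed, have all colours except
$$x,\quad x,\quad y,\quad z,\quad t,\quad t$$
respectively. Let us call a colouring with this property {\em standard}.

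\step{1}{In every good colouring, $x=y\ne z$.}

\noindent Each of the following four sets is an outset, and every colour must appear on a thick edge leaving it.
$$
\begin{array}{l|l|l}
\text{outset} & \text{thick edges leaving it} & \text{consequence}\\ \hline
X_1=\{a_3,a_4,a_5,b_3,b_4,b_5\} & a_5\Rightarrow r,\ \ b_5\to b_0,\ \ a_3\to b_2 & x\in\{y,t\}\\
X_2=\{r,a_1,a_2,a_3,a_4,a_5\} & r\Rightarrow b_0,\ \ a_5\to b_4,\ \ a_3\to b_2 & y\in\{x,t\}\\
X_3=\{r,a_1,a_5,b_0,b_1,b_5\} & b_1\Rightarrow b_2,\ \ a_5\to b_4,\ \ a_1\to a_2 & t\in\{x,z\}\\
X_4=\{a_1,a_2,a_3,b_1,b_2,b_3\} & b_3\Rightarrow b_4,\ \ a_1\Rightarrow r,\ \ a_3\Rightarrow a_4 & x,z,t\text{ not all equal}
\end{array}
$$
If $x\ne y$, the first two rows give $x=t=y$, a contradiction. If $x=z$, the third row gives $x=z=t$, contrary to the fourth. This proves (1).

\step{2}{Every standard colouring with $x=y=t\ne z$ is good.}

\noindent Let $J$ be the class of colour $i$. Suppose first that $i=x$. Then $J$ contains $a_5\to b_4$, $b_5\to b_0$, $a_3\to b_2$ and an edge of $a_1\Rightarrow r$. So $G_J$ contains the cycle
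$$r\to a_1\to a_2\to b_2\to a_3\to a_4\to b_4\to a_5\to r.$$
The other four vertices lie on the paths $a_1\to b_1\to b_2$, $a_3\to b_3\to b_4$ and $r\to b_0\to b_5\to b_4$ of $G_J$. Hence $G_J$ is strongly connected.

Now suppose that $i\ne x$. Then $J$ contains an edge of each of the five bundles other than $a_1\Rightarrow r$. So $G_J$ contains the cycle
$$r\to a_5\to a_4\to a_3\to a_2\to b_2\to b_1\to b_0\to r$$
and the paths $a_4\to b_4\to b_3\to b_2$ and $a_5\to b_5\to b_0$. Only $a_1$ remains. It has an edge to $r$; and in $G_J$ it has an edge from $a_2$ if $i=z$, and from $r$ if $i\ne z$. Again $G_J$ is strongly connected. This proves (2).

\medskip

By (2) there is a good colouring, and so we have a $k$-pair. By (1) and (2), it realizes the stated relation. This proves \ref{tap}.~\bbox

\begin{thm}\label{copy}
The relation $x=y=z$ is realizable with signs $(+,-,-)$. Moreover, a relation that is realizable with some choice of signs is realizable with every choice of signs.
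\end{thm}
\Proof
For $n\ge 1$, let
$$D_n=\{(x,y,z_1,\ldots,z_n):\ x=y\notin\{z_1,\ldots,z_n\}\},$$
where $y$ has sign $-$ and the other coordinates have sign $+$. By \ref{tap}, $D_1$ is realizable. If we glue the second coordinate of $D_n$ to the first coordinate of $D_1$ (rotating before and afterwards), we obtain $D_{n+1}$. So $D_{k-1}$ is realizable.

Glue $D_{k-1}$ to the relation of \ref{rainbow} along $z_1,\ldots,z_{k-1}$, and call the remaining coordinate of the latter $z$. The result says that $x=y$, and that there are $k-1$ different colours all different from both $x$ and $z$. This holds precisely when $x=y=z$, and so the first assertion follows.

By forgetting $x$, we realize equality of two coordinates with signs $(-,-)$, and hence also with signs $(+,+)$. Gluing one of these to a coordinate of any realizable relation changes the sign of that coordinate and nothing else. This proves \ref{copy}.~\bbox

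Henceforth we can ignore signs. By gluing copies of $x=y=z$ and forgetting coordinates, we see that $x_1=\cdots=x_d$ is realizable for every $d\ge 1$. In particular the full unary relation $K$ is realizable. Also, $x\ne z$ is realizable, by forgetting a coordinate in \ref{tap}.

\section{Planarity}

We can still only join consecutive coordinates, and so we need a way for one colour to cross another. We obtain it by turning the root of a gadget into an ordinary vertex and providing a new root. In each colour the old gadget must then be both entered and left, which imposes one extra condition on its ports.

\begin{thm}\label{enclose}
Let $m\ge 2$. If $R\subseteq K^m$ is realizable, then so is
$$\{(x_1,\ldots,x_m)\in R:\ x_1\in\{x_2,\ldots,x_m\}\}.$$
\end{thm}
\Proof
By \ref{copy}, there is a gadget $G$ realizing $R$ in which $u_1$ is a source and $u_2,\ldots,u_m$ are sinks. Let its root be $r$ and its ports $e_1,\ldots,e_m$. We may assume that there are no thin edges between $r$ and the terminals. Reading subscripts modulo $m$, construct $H$ as follows (see figure~\ref{surgery}).

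Replace $r$ by new vertices $q$ and $r_j,w_j,v_j$ for $1\le j\le m$. The edges at $r$ that lay strictly between the bundles at $u_j$ and $u_{j+1}$ are attached to $r_j$ instead. For $j=1$:
\begin{itemize}
\item reattach the bundle $u_j\Rightarrow r$ as $u_j\Rightarrow w_j$;
\item add a thick edge $f_j=v_j\to w_j$ and a bundle $v_j\Rightarrow q$;
\item add thin edges from each of $u_j,v_j$ to each of $r_{j-1},r_j$, and from each of $r_{j-1},r_j$ to $w_j$.
\end{itemize}
For $2\le j\le m$, do the same with all directions reversed. To draw $H$, put $q$ where $r$ was, draw the path $u_j,w_j,v_j,q$ along the old line from $u_j$ to $r$, and put $r_j$ in the angle between the $j$th and $(j+1)$st of these paths. Thus $H$ is planar, and $v_1,\ldots,v_m$ are tight and occur in order around $q$.

Let $W=\{w_1,\ldots,w_m\}$ and $Z=W\cup\{r_1,\ldots,r_m\}$. The vertices in $W$ are tight and pairwise nonadjacent, so there is a colouring in which every class covers $W$.

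\step{1}{If $J$ is a set of thick edges covering $W$, then some strong component of $H_J$ includes $Z$.}

\noindent For $J$ contains an edge between $w_j$ and some $a\in\{u_j,v_j\}$. If $j=1$, then $H_J$ has edges from both $r_{j-1},r_j$ to $w_j$, from $w_j$ to $a$, and from $a$ to both $r_{j-1},r_j$. If $j>1$, the same holds with all directions reversed. In either case $r_{j-1},w_j,r_j$ belong to one strong component. This proves (1).

\medskip

Let us denote by $r$ the vertex of $H/Z$ formed from $Z$. Except for thin edges parallel to thick ones, $H/Z$ is the union of $G$ and a digraph $F$, with only $r$ in common. Here $F$ has vertices $r,q,v_1,\ldots,v_m$, and its edges are $f_1=v_1\to r$ and $v_1\Rightarrow q$, and $f_j=r\to v_j$ and $q\Rightarrow v_j$ for $2\le j\le m$.

\step{2}{A colouring of $F$, in which $f_j$ has colour $x_j$ for each $j$, is good if and only if all colours appear at each $v_j$, and $x_1\in\{x_2,\ldots,x_m\}$.}

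\noindent The first condition is necessary because each $v_j$ is tight, so we assume it. Let $J$ be the class of colour $i$. For each $j$, exactly one of the paths $r\to v_j\to q$ and $q\to v_j\to r$ is present in $F_J$. For $j=1$ it is the former if and only if $x_1=i$, and for $j>1$ it is the former if and only if $x_j\ne i$. Moreover, $F_J$ is strongly connected if and only if paths of both kinds occur. For $i=x_1$, this says that $x_j=x_1$ for some $j>1$. For $i\ne x_1$, it says that $x_j\ne i$ for some $j>1$, which follows from the previous condition. This proves (2).

\medskip

By (2), $F$ has a good colouring, and so it is a $k$-pair. Hence so is $H/Z$, and by (1) and \ref{identify}, so is $H$. Thus $H$ is a gadget, with root $q$, terminals $v_1,\ldots,v_m$ and ports $f_1,\ldots,f_m$. By \ref{identify}, a colouring $\phi$ of $H$ is good if and only if it is good on $G$ and on $F$, and all colours appear at each $w_j$. Given that $\phi$ is good on $G$, the last condition says that $\phi(f_j)=\phi(e_j)$ for each $j$. Together with (2), this proves \ref{enclose}.~\bbox

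\begin{thm}\label{permute}
If a relation is realizable, then so is every relation obtained from it by permuting the coordinates.
\end{thm}
\Proof
Start with equality of two coordinates, and twice rotate and take a product with $K$. This realizes
$$\{(x,y,x',y')\in K^4:\ y=y'\}.$$
By \ref{enclose} we may add the condition $x\in\{y,x'\}$. By rotating and applying \ref{enclose} again, we may also add the condition $x'\in\{y,x\}$. These two conditions hold if $x=x'$. They cannot both hold if $x\ne x'$, since then $x=y=x'$. Thus
$$Q=\{(x,y,x,y):\ x,y\in K\}$$
is realizable. Gluing a relation to $Q$ along its last two coordinates, as in \ref{glue}, exchanges those two coordinates. By rotating, we can exchange any two consecutive coordinates. This proves \ref{permute}.~\bbox

\noindent{\bf Proof of \ref{formula}.}
We have seen that $x\ne y$ is realizable, and $x\in\{y,z\}$ is realizable by \ref{enclose} applied to $K^3$. Given a formula, take the product of
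\begin{itemize}
\item a copy of the appropriate one of these two relations for each constraint; and
\item an equality relation with $d+1$ coordinates for each variable, where $d$ is the number of occurrences of the variable in the constraints.
\end{itemize}
For each occurrence of a variable in turn, use \ref{permute} to move the corresponding coordinate next to a coordinate of the equality relation for that variable. Then give the two opposite signs, and join them. At the end, one coordinate remains for each variable. We put these in order, and then the relation realized is the set of solutions.

If the formula has length $L$, this takes $O(L^2)$ products, joins, sign changes and exchanges of consecutive coordinates. Since $k$ is fixed, each of them uses at most one gadget from a fixed finite list, and adds a bounded number of vertices and edges. So the construction, including the drawing, takes polynomial time. This proves \ref{formula}, and hence \ref{hard} and \ref{universal}.~\bbox

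\section{Removing one dijoin}

Let $(G,S)$ be a $k$-pair. Let us say that a dijoin $J\subseteq S$ is {\em removable} if $(G,S\setminus J)$ is a $(k-1)$-pair. Abdi, Cornu\'ejols and Zlatin~\cite{ACZ} proved that there is a removable dijoin whenever $S=E(G)$, which is the first step of a natural inductive attack on \ref{woodall}. They also gave an example with $k=3$ in which a badly chosen removable dijoin cannot be extended to three disjoint dijoins. It turns out that the bad choices are hard even to recognize.

\begin{thm}\label{extend}
Fix $k\ge 3$. Given a planar digraph $G$ whose smallest directed cut has exactly $k$ edges, and a removable dijoin $J$ of $(G,E(G))$, it is NP-complete to decide whether $J$ is one of $k$ pairwise disjoint dijoins.
\end{thm}
\Proof
Take a planar $(k-1)$-pair. Add a new vertex, joined to an old one by $k-1$ parallel thick edges and one thin edge, all with the same direction. Also add a thin edge parallel to each old edge. Let $G$ be the resulting digraph, and let $J$ be its set of thin edges. Every directed cut of $G$ has at least $k-1$ thick edges and at least one thin edge, and some directed cut has exactly $k$ edges. So $J$ is a removable dijoin of $(G,E(G))$. It is one of $k$ disjoint dijoins if and only if the thick edges of the original pair include $k-1$ disjoint dijoins. By \ref{hard}, this proves \ref{extend}.~\bbox

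Once thin edges are present, there may be no removable dijoin at all. For $k=2$ this is Schrijver's example, but a large value of $k$ does not help.

\begin{thm}\label{noremovable}
For every $k\ge 2$ there is a planar $k$-pair with no removable dijoin.
\end{thm}
\Proof
Take $k$ copies of the gadget of \ref{tap}. In each, join the second and third coordinates. Then glue the first coordinates of the $k$ copies to the $k$ coordinates of the gadget of \ref{rainbow}. The result is a planar $k$-pair. Suppose that it has a removable dijoin $J$.

Every tight vertex is incident with exactly one edge of $J$. So, with notation as in the proof of \ref{join}, each join has all or none of $e_1,f,e_2$ in $J$. The vertex $s$ of \ref{rainbow} is tight, and therefore $J$ contains the edge $a_5\to b_4$ of some copy. In that copy, let $y,z,t\in\{0,1\}$ indicate whether $J$ contains $b_5\to b_0$, $a_1\to a_2$ and $a_3\to b_2$ respectively. Because of the join, $y=z$.

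If we identify all vertices other than the eleven non-root vertices of this copy, we recover the gadget of \ref{tap}, except for thin edges parallel to bundles. So the outsets $X_1,\ldots,X_4$ give directed cuts of the whole pair, with the same thick edges as before. The numbers of edges of $J$ in these four cuts are
$$y+t,\qquad 2-y+t,\qquad 2+z-t,\qquad 2-z-t.$$
All four numbers are positive. The second and third are at most two, since those cuts have only $k+1$ thick edges. Thus $z\le t\le y$, and so $y=z=t$. But then the first or the fourth number is zero, a contradiction. This proves \ref{noremovable}.~\bbox

Finally, each copy of the gadget of \ref{tap} brings with it a component of thick edges, on the vertices $a_4,a_3,b_2,b_1$, that is never connected to the other thick edges. This is why our construction says nothing about \ref{connected}. It also gives no indication that the Edmonds--Giles equality can fail by more than one, and we end with that question.

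\begin{thm}\label{question}
{\bf Question.} Does every $k$-pair $(G,S)$ have $k-1$ pairwise disjoint dijoins included in $S$?
\end{thm}

\begin{thebibliography}{99}

\bibitem{ACZ} A. Abdi, G. Cornu\'ejols and M. Zlatin, ``On packing dijoins in digraphs and weighted digraphs'', {\em SIAM J. Discrete Math.} 37 (2023), 2417--2461.

\bibitem{ADN} A. Abdi, M. Dalirrooyfard and M. Neuwohner, ``Strong orientation of a connected graph for a crossing family'', arXiv:2411.13202.

\bibitem{BY} J. Bang-Jensen and A. Yeo, ``Decomposing $k$-arc-strong tournaments into strong spanning subdigraphs'', {\em Combinatorica} 24 (2004), 331--349.

\bibitem{BS} K. B\'erczi and T. Schwarcz, ``Complexity of packing common bases in matroids'', {\em Math. Programming} 188 (2021), 1--18.

\bibitem{CEKSS} M. Chudnovsky, K. Edwards, R. Kim, A. Scott and P. Seymour, ``Disjoint dijoins'', {\em J. Combinatorial Theory, Ser. B} 120 (2016), 18--35.

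\bibitem{CG} G. Cornu\'ejols and B. Guenin, ``On dijoins'', {\em Discrete Math.} 243 (2002), 213--216.

\bibitem{CLR} G. Cornu\'ejols, S. Liu and R. Ravi, ``Approximately packing dijoins via nowhere-zero flows'', arXiv:2311.04337.

\bibitem{chordal} G. Cornu\'ejols, S. Liu and R. Ravi, ``A min-max relation on dicuts and dijoins in weighted chordal digraphs'', arXiv:2501.10918.

\bibitem{EG} J. Edmonds and R. Giles, ``A min-max relation for submodular functions on graphs'', {\em Annals of Discrete Math.} 1 (1977), 185--204.

\bibitem{FY} P. Feofiloff and D. H. Younger, ``Directed cut transversal packing for source-sink connected graphs'', {\em Combinatorica} 7 (1987), 255--263.

\bibitem{GJ} M. R. Garey and D. S. Johnson, {\em Computers and Intractability}, Freeman, 1979.

\bibitem{HKL} N. J. A. Harvey, T. Kir\'aly and L. C. Lau, ``On disjoint common bases in two matroids'', {\em SIAM J. Discrete Math.} 25 (2011), 1792--1803.

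\bibitem{HKK} F. H\"orsch, T. Kaiser and M. Kriesell, ``Rainbow bases in matroids'', {\em SIAM J. Discrete Math.} 38 (2024), 1472--1491.

\bibitem{LW} O. Lee and Y. Wakabayashi, ``Note on a min-max conjecture of Woodall'', {\em J. Graph Theory} 38 (2001), 36--41.

\bibitem{LY} C. L. Lucchesi and D. H. Younger, ``A minimax theorem for directed graphs'', {\em J. London Math. Soc.} (2) 17 (1978), 369--374.

\bibitem{schrijver} A. Schrijver, ``A counterexample to a conjecture of Edmonds and Giles'', {\em Discrete Math.} 32 (1980), 213--214.

\bibitem{schrijver82} A. Schrijver, ``Min-max relations for directed graphs'', {\em Annals of Discrete Math.} 16 (1982), 261--280.

\bibitem{williams} A. Williams, {\em Packing Directed Joins}, Master's thesis, University of Waterloo, 2004.

\bibitem{woodall} D. R. Woodall, ``Menger and K\"onig systems'', in {\em Theory and Applications of Graphs}, Lecture Notes in Math. 642, Springer, 1978, 620--635.

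\end{thebibliography}
\end{document}
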